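\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}

\title{All Pairs Non-decreasing Paths in Multigraphs,\\ and a Reduction to Two Hops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan, Jin and Wu solved the All Pairs Non-decreasing Paths (APNP) problem on simple digraphs in $\tO(n^{(3+\omega)/2})$ time, which is $\tO(n^{21/8})$ now that $\omega\le 9/4$. We remove the assumption that the graph is simple. For multigraphs with $m=n^{2+y}$ edges, our randomized algorithm is polynomially faster than the earlier methods for every fixed $0<y<1$. In particular it is truly subcubic whenever $m\le n^{3-\Omega(1)}$, whereas the earlier methods take cubic time from $m=n^{11/4}$ on. For $m\ge n^{8/3}$ it runs in $\tO(m+n^{3/2}\sqrt m)$ time.

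For dense simple digraphs we do not lower the exponent $21/8$. We prove that lowering it is \emph{equivalent} to doing so for paths with two edges: an $O(n^{21/8-\eps})$ time algorithm for the $(\min,\le)$-product, with $\eps\le1/8$, gives an $\tO(n^{21/8-2\eps/3})$ time algorithm for APNP. Both results come from processing the edges in order of the number of sources that can use them.
\end{abstract}

\section{Introduction}

A path in an edge-weighted digraph is \emph{non-decreasing} if the weight never drops from one edge to the next. Its value is the weight of its last edge. The \emph{All Pairs Non-decreasing Paths} (APNP) problem asks for the least value of such a path for each ordered pair of vertices. When weights are read as times, these values are the earliest arrival times in a timetable. Parallel edges are natural in this reading, because one connection may be served many times.

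The single source problem goes back to Minty~\cite{minty}. Vassilevska Williams~\cite{vw} obtained the first truly subcubic bound for all pairs, using the $(\min,\le)$-product
\[
C_{i,j}=\min_k\{B_{k,j}: A_{i,k}\le B_{k,j}\}.
\]
This product is the special case of APNP on a graph with three layers. The method of Duan and Pettie~\cite{dp} computes it in $\tO(n^{(3+\omega)/2})$ time, where $\omega$ is the exponent of matrix multiplication. After an improvement by Duan, Gu and Zhang~\cite{dgz}, Duan, Jin and Wu~\cite{djw} reached the same bound for APNP on simple digraphs, and on multigraphs with $O(n^2)$ edges. With $\omega\le9/4$~\cite{openai} this is $\tO(n^{21/8})$, the best bound we know of.

Two questions remain. The first concerns multigraphs with $m\gg n^2$ edges. Changing the degree threshold in the analysis of~\cite{djw} yields $\tO(n^{(1+\omega)/2}\sqrt m)$ time. That bound is not stated there, but we take it as the benchmark, together with the $\tO(m+n^3)$ time of $n$ Dijkstra searches. For $m=n^{2+y}$ and $0\le y\le1$, the benchmark exponent is therefore
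\begin{equation}\label{eq:old}
\min\{21/8+y/2,\ 3\}.
\end{equation}
The second question is whether long paths are harder than paths with two edges. The algorithm of~\cite{djw} matches the running time of the product, but it is not a reduction to the product. A faster product was not known to break the exponent $21/8$ for APNP by itself.

\subsection{Our results}

Throughout, $\tO(f)$ means $O(fn^\eta)$ for every fixed $\eta>0$. Our algorithms are randomized and succeed with high probability.

\begin{theorem}\label{thm:multi}
APNP on directed multigraphs with $n$ vertices and $m=n^{2+y}$ edges can be solved in $\tO(n^{\tau(y)})$ time, where
\[
\tau(y)=\begin{cases}
\frac{21}8+\frac y2 & -\frac34\le y\le0,\\[3pt]
\frac{5+y}2+\frac1{8(1+y)} & 0\le y\le\frac4{15},\\[3pt]
\frac83+\frac y4 & \frac4{15}< y\le\frac23,\\[3pt]
\frac{5+y}2 & \frac23\le y\le1.
\end{cases}
\]
\end{theorem}

The first line equals the retuned bound of~\cite{djw} and is included for completeness. For every $0<y<1$, the exponent $\tau(y)$ is strictly below~\eqref{eq:old}:
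\begin{center}
\begin{tabular}{c|ccccc}
$m$ & $n^2$ & $n^{2.25}$ & $n^{2.5}$ & $n^{2.75}$ & $n^{2.9}$\\ \hline
benchmark exponent & $2.625$ & $2.75$ & $2.875$ & $3$ & $3$\\
Theorem~\ref{thm:multi} & $2.625$ & $2.725$ & $2.792$ & $2.875$ & $2.95$
\end{tabular}
\end{center}
For $m\ge n^3$ the Dijkstra searches already take nearly linear time.

The most desirable improvement would be an exponent below $21/8$ for dense simple digraphs. We do not obtain one. Our second theorem shows that the two-edge case is the only obstacle.

\begin{theorem}\label{thm:equiv}
Let $0<\eps\le1/8$. If the $(\min,\le)$-product of $n\times n$ matrices can be computed in $O(n^{21/8-\eps})$ time, then APNP on simple digraphs can be solved in $\tO(n^{21/8-2\eps/3})$ time. Hence APNP on simple digraphs has an exponent below $21/8$ if and only if the $(\min,\le)$-product does.
\end{theorem}

Duan, Jin and Wu noted that a faster APNP algorithm would speed up the $(\max,\min)$-product. That product reduces to two $(\min,\le)$-products. We do not know a reduction in the other direction, so Theorem~\ref{thm:equiv} does not extend to it.

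The algorithm of~\cite{djw} recursively halves the range of weights. We instead halve the range of \emph{levels}, where the level of an edge is the number of sources that reach its tail in time to use it. Inside a range of $\Delta$ levels, the sets of sources that must be compared differ in only $O(\Delta)$ elements. This lets us hash the $n$ sources into $\tO(\Delta)$ rows of a matrix, so the products get thinner as the recursion gets deeper.

We borrow several ingredients. The balancing of degrees is from~\cite{dp}. Listing the difference of two reachability sets by string comparisons is how~\cite{djw} treat undirected graphs. The distance test in Section~\ref{sec:batch} is from~\cite{kor}, and comparing nearly equal sets through bucket counts is standard in set reconciliation~\cite{gm}. That the first few sources to reach each vertex can be found without the others is familiar from source detection for shortest paths~\cite{lp}.

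\subsection{Organization of this paper}

Section~\ref{sec:prelim} defines levels and outlines the algorithm. Section~\ref{sec:tech} develops its three subroutines. Section~\ref{sec:main} combines them and proves Theorem~\ref{thm:multi}. Section~\ref{sec:equiv} proves Theorem~\ref{thm:equiv}. Ties among the weights are removed in Appendix~\ref{app:ties}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

\paragraph*{APNP problem}
Let $G=(V,E)$ have $n$ vertices and $m=n^{O(1)}$ edges. By Lemma~\ref{lem:ties} we may assume that there are no loops and that the weights are the distinct integers $1,\dots,m$. We call the weight $t(e)$ the \emph{time} of $e$. Let $OPT(s,v)$ be the least value of a non-decreasing path from $s$ to $v$, or $\infty$ if there is none. We set $OPT(v,v)=0$. (If nonempty closed paths are wanted, one final scan of the edges finds them.)

\paragraph*{Two-hop products}
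Let $A$ be a $\sigma\times n$ matrix with entries in $\{0,\dots,m\}\cup\{\infty\}$ and columns indexed by $V$. Let $F\subseteq E$. An edge $e=(u,v)$ is \emph{usable} for row $s$ if $A_{s,u}\le t(e)$. The \emph{two-hop product} of $A$ and $F$ is the matrix
\[
C_{s,v}=\min\{t(e): e\in F\text{ enters $v$ and is usable for }s\}.
\]
Since times are distinct, a finite entry identifies an edge. We write $P(\sigma,f)$ for the time to compute this product when $|F|\le f$. If $F$ has no parallel edges, it is a $(\min,\le)$-product.

\paragraph*{Rectangular matrix multiplication}
Let $M(p,q,r)$ be the time to multiply a $p\times q$ by a $q\times r$ zero-one matrix, maximized over the orders of the three dimensions. Then $M(n^a,n^b,n^c)=\tO(n^{\omega(a,b,c)})$. This is uniform over bounded $a,b,c$, since they can be rounded up to a fine grid. The function $\omega(a,b,c)$ is symmetric, monotone and convex~\cite{lr}. We use the following bounds, which extend~\cite{openai}.

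\begin{lemma}[Uzna\'nski~{\cite[Theorem 1.1 and Corollary 1.2]{uz}}]\label{lem:mm}
If $k\ge1/2$, then $\omega(1,k,1)\le1+k+\frac1{4k}$. If $a\ge b>0$ and $0\le c\le\frac{ab}{a+b}$, then $\omega(a,b,c)=a+b$.
\end{lemma}

\subsection{Classifying edges according to levels}

Let $R_v(t)=\{s: OPT(s,v)\le t\}$. For an edge $e=(u,v)$ put $S(e)=R_u(t(e))$, the set of sources that can use $e$. The \emph{level} of $e$ is $|S(e)|$. Clearly
\begin{equation}\label{eq:union}
R_v(t)=\{v\}\cup\bigcup\{S(e): e\text{ enters }v,\ t(e)\le t\}.
\end{equation}
Let $m[\ell,r)$ be the number of edges with level in $[\ell,r)$. Levels are not known in advance.

The algorithm keeps a table $D(s,v)$, initially $0$ for $s=v$ and $\infty$ otherwise. To \emph{relax} $s$ along $e=(u,v)$ is to set $D(s,v)\gets\min\{D(s,v),t(e)\}$ if $D(s,u)\le t(e)$. The table changes in no other way. So the sets $D_v(t)=\{s:D(s,v)\le t\}$ only grow, and $D_v(t)\subseteq R_v(t)$ at all times.

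We call an edge $e=(u,v)$
\begin{itemize}
\item \emph{settled} if $S(e)\subseteq D_v(t(e))$;
\item \emph{$\ell$-blocked} if $|D_v(t(e))|\ge\ell$;
\item \emph{$\ell$-safe} if it is settled or $\ell$-blocked.
\end{itemize}
Once gained, these properties are never lost. An $\ell$-safe edge is $\ell'$-safe for all $\ell'\le\ell$. If an edge is $\ell$-blocked, so is every later edge with the same head.

\begin{lemma}\label{lem:exact}
Suppose that all edges entering $v$ with time at most $t$ are $\ell$-safe. If $|D_v(t)|<\ell$, then $D_v(t)=R_v(t)$.
\end{lemma}
\begin{proof}
None of these edges is $\ell$-blocked, so all of them are settled. Now apply~\eqref{eq:union}.
\end{proof}

In particular, when all edges are $\ell$-safe, an edge $e=(u,v)$ has level less than $\ell$ if and only if $|D_u(t(e))|<\ell$. In that case $S(e)=D_u(t(e))$.

\subsection{Outline of our algorithm}

We raise $\ell$ from $1$ to beyond $n$ while keeping all edges $\ell$-safe. A narrow range of levels is handled by a sweep over time (Section~\ref{sec:sweep}). A wider range is halved. Between its two halves, the edges of the lower half are handled together by two-hop products with few rows (Section~\ref{sec:batch}). Section~\ref{sec:product} computes these products in the presence of many parallel edges.

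\section{Basic techniques}\label{sec:tech}

\subsection{Sweeping a narrow range}\label{sec:sweep}

The data structure of Mehlhorn, Sundar and Uhrig~\cite{msu} supports splitting, concatenating and equality testing of strings in polylogarithmic time per operation. We use it to store subsets of $V$ as bit strings. Inserting an element takes $\tO(1)$ time. By repeated binary search, the symmetric difference $Y\triangle Z$ of two stored sets can be listed in $\tO(1+|Y\triangle Z|)$ time.

\begin{lemma}\label{lem:sweep}
Let $r=\ell+w$ with $w\le n$. Suppose that all edges are $\ell$-safe and all edges of level less than $\ell$ are $r$-safe. Then all edges can be made $r$-safe in $\tO(n^2+w\cdot m[\ell,r))$ time.
\end{lemma}
\begin{proof}
We assume that the parallel edges of each pair were sorted by time in advance. For each pair $(u,v)$, put its earliest edge of level at least $\ell$, if any, into a priority queue. By Lemma~\ref{lem:exact} this edge can be found by binary search.

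Repeatedly extract the earliest edge $e=(u,v)$, and let $t=t(e)$. If $e$ is $r$-blocked, discard it. Otherwise relax every source in $D_u(t)\setminus D_v(t)$ along $e$. If $e$ is still not $r$-blocked, insert the next edge from $u$ to $v$, if any.

We show by induction on time that each edge is $r$-safe once the sweep has passed it. This is given for edges of level less than $\ell$. Any other edge that is never extracted comes after an $r$-blocked parallel edge, so it is $r$-blocked. Now suppose that we relax along $e=(u,v)$. All earlier edges are $r$-safe, so Lemma~\ref{lem:exact} gives $D_u(t)=S(e)$ or $|D_u(t)|\ge r$. The relaxations make $e$ settled in the first case and $r$-blocked in the second.

For the running time, store the sets $D_v(t)$ for the current sweep time $t$ as strings. Elements enter these sets either by relaxation or when $t$ reaches a value already in the table. There are at most $n^2$ insertions in all.

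If $e$ is not $r$-blocked after its relaxations, then it is settled and its level lies in $[\ell,r)$. So this happens at most $m[\ell,r)$ times. Every other extraction is the last one for its pair, and at most one of these per head involves relaxations. Finally, just before we relax along $e$ we have $|D_u(t)|\ge\ell$ and $|D_v(t)|<r$. Hence
\[
|D_v(t)\setminus D_u(t)|<w+|D_u(t)\setminus D_v(t)|.
\]
Listing the symmetric difference therefore costs $\tO(w)$, plus $\tO(1)$ for each element inserted. The total is $\tO(n^2+w(n+m[\ell,r)))$.
\end{proof}

\subsection{Hashing the sources}\label{sec:batch}

The next lemma is the central step. The number of rows in its products depends only on the width of the range of levels.

\begin{lemma}\label{lem:batch}
Let $\ell<\mu<r$ and $\Delta=r-\ell\le2n$. Suppose that all edges are $\mu$-safe. With high probability, all edges with level in $[\ell,\mu)$ can be made $r$-safe using $\tO(n^2+m[\ell,\mu))$ time and $O(\log n)$ two-hop products. Each product has $O(\Delta\log n)$ rows and uses only edges with level in $[\ell,\mu)$.
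\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exact}, every edge $e=(u,v)$ with level in $[\ell,\mu)$ satisfies $S(e)=D_u(t(e))$, and this remains true as $D$ changes. For each $u$, these edges are consecutive in time among the edges leaving $u$. So they can be listed within the stated time.

Such an edge is already settled if $|D_v(t(e))|<\mu$, and already $r$-blocked if $|D_v(t(e))|\ge r$. Let $F$ be the set of the remaining ones. For each head $v$ of an edge in $F$, fix $B_v$ to be the present value of $D_v(t)$, where $t$ is the earliest time of an edge of $F$ entering $v$. For $e=(u,v)\in F$ we then have $B_v\subseteq D_v(t(e))$ and $\mu\le|B_v|<r$. Put
\[
X(e)=S(e)\setminus B_v,\qquad \delta(e)=|S(e)\triangle B_v|.
\]
Since $|S(e)|\ge\ell$,
\begin{equation}\label{eq:delta}
\delta(e)=2|X(e)|+|B_v|-|S(e)|<2|X(e)|+\Delta.
\end{equation}

\paragraph*{Far edges}
Choose $k=\Theta(\log n)$ independent random subsets of $V$, each containing every vertex independently with probability $p=1/(30\Delta)$. Call $e=(u,v)\in F$ \emph{far} if, for at least $k/4$ of these subsets, the intersections with $S(e)$ and with $B_v$ have different parities. Otherwise call it \emph{near}. The parities for all the distinct sets $D_u(t)$ can be tabulated in $\tO(n^2)$ time.

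For one subset, the parities differ with probability $(1-(1-2p)^{\delta(e)})/2$. This is at most $1/10$ if $\delta(e)\le3\Delta$, and more than $2/5$ if $\delta(e)\ge30\Delta$. By Chernoff bounds, with high probability all far edges have $\delta(e)>3\Delta$ and all near edges have $\delta(e)<30\Delta$.

For each $v$, relax all sources along the earliest far edge $e$ entering $v$. This takes $O(n^2)$ time in total. By~\eqref{eq:delta} we have $|X(e)|>\Delta$, so now $|D_v(t(e))|>\mu+\Delta>r$. Thus all far edges are $r$-blocked.

\paragraph*{Near edges}
Repeat the following round $\Theta(\log n)$ times. Choose a uniformly random map $h:V\to\{1,\dots,128\Delta\}$, and let $c_b(Y)=|Y\cap h^{-1}(b)|$ be the number of elements of $Y$ in bucket $b$.

Let $e_u$ be the earliest near edge leaving $u$. For a near edge $e=(u,v)$, both $S(e)\triangle B_v$ and $S(e)\triangle S(e_u)$ have fewer than $30\Delta$ elements. With high probability, no such set has more than $K=O(\log n)$ elements in one bucket. Hence
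\begin{equation}\label{eq:close}
|c_b(B_v)-c_b(S(e_u))|\le2K\qquad\text{for all buckets $b$ and near edges }(u,v).
\end{equation}

Build a matrix $A$ with one row for each pair $(b,\rho)$, where $b$ is a bucket and $\rho$ is a residue modulo $4K+1$. Let $\kappa(u,b,\rho)$ be the unique integer congruent to $\rho$ within distance $2K$ of $c_b(S(e_u))$. Set
\[
A_{(b,\rho),u}=\min\{t\ge0: c_b(D_u(t))>\kappa(u,b,\rho)\}.
\]
The entry is $\infty$ if there is no such $t$, or if no near edge leaves $u$. Building $A$ takes $\tO(n^2)$ time. Compute the two-hop product $C$ of $A$ and the near edges.

Fix $v$ and $b$, and take $\rho\equiv c_b(B_v)$. By~\eqref{eq:close}, $\kappa(u,b,\rho)=c_b(B_v)$ for every near edge $(u,v)$. So $C_{(b,\rho),v}$ identifies the earliest near edge $e$ entering $v$ with
\begin{equation}\label{eq:flag}
c_b(S(e))>c_b(B_v),
\end{equation}
if there is one. Relax all sources in $h^{-1}(b)$ along this edge. Over all $v$ and $b$ this takes $O(n^2)$ time.

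\paragraph*{Correctness for near edges}
Let $e_1,e_2,\dots$ be the near edges entering $v$, in order of time. Let $j$ be the first index for which $U=X(e_1)\cup\dots\cup X(e_j)$ has at least $\Delta$ elements, or the last index if there is no such $j$. Then $|U|<31\Delta$.

Fix $s\in U$, and let $i$ be the least index with $s\in X(e_i)$. The set $U\cup(B_v\setminus S(e_i))$ has fewer than $61\Delta$ elements. So with probability at least $1/2$, none of its other elements falls into the bucket $b=h(s)$. In that event $e_i$ satisfies~\eqref{eq:flag}. No earlier $e_{i'}$ does, because $X(e_{i'})\subseteq U\setminus\{s\}$ has no element in bucket $b$. Therefore $s$ is relaxed along $e_i$.

With high probability this happens in some round for every $v$ and every $s\in U$. Then $e_1,\dots,e_j$ are settled. If there are later near edges entering $v$, then $|D_v(t(e_j))|\ge|B_v|+|U|\ge\mu+\Delta>r$, so they are $r$-blocked.
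\end{proof}

\subsection{Two-hop products with parallel edges}\label{sec:product}

Fix an integer $d$ with $1\le d\le n$. We first state the balancing technique of~\cite{dp} in the three forms that we need.

\begin{lemma}\label{lem:balance}
Let $A$ have $\sigma$ rows and $a$ finite entries, let $|F|=f$, and put $p=n+f/d$. Suppose that $q$ entries of the two-hop product are requested. Each of the following tasks takes $\tO(f+(a+q)d)$ time plus one matrix multiplication of the stated shape.
\begin{enumerate}
\item[(i)] Computing the requested entries: shape $\sigma\times p\times p$.
\item[(ii)] Deciding which of them are finite: shape $\sigma\times p\times n$.
\item[(iii)] Computing them when all finite entries of $A$ are $0$: shape $\sigma\times n\times p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the edges leaving each vertex by time. Cut them into \emph{tail pieces} of $d$ consecutive edges, the last of which may be shorter. Cut the edges entering each vertex into \emph{head pieces} in the same way. There are at most $p$ pieces of each kind.

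For a finite entry $A_{s,u}$, at most one tail piece of $u$ contains both usable and unusable edges. Scan this piece and record its usable edges as candidates for row $s$. Next, multiply two zero-one matrices. The first records which tail pieces are entirely usable for which rows. The second records which tail pieces share an edge with which head pieces.

For a request $(s,v)$, scan the first head piece of $v$ that has a positive entry in row $s$ of the result, and record its usable edges as candidates. The earliest usable edge entering $v$ lies either in a partly usable tail piece or in this head piece. So it is the earliest candidate. This proves (i).

In (ii), heads need not be cut and no head piece is scanned. In (iii), tails need not be cut, since the edges leaving a vertex are all usable or all unusable.
\end{proof}

To handle parallel edges we run a binary search over time for all entries at once. At each step only two edges per pair of vertices matter, and each row takes part in few multiplications.

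\begin{lemma}\label{lem:product}
With the maximum taken over $1\le g\le1+2f/(nd)$,
\[
P(\sigma,f)=\tO\left(f+\sigma nd+\max_g\ g\cdot M\Big(\Big\lceil\sigma\min\Big\{1,\frac n{dg}\Big\}\Big\rceil,\ n+\frac{\min\{n^2,f/g\}}d,\ n\Big)\right).
\]
In particular,
\begin{equation}\label{eq:simple}
P(\sigma,f)=\tO\Big(f+\sigma nd+\Big(1+\frac f{nd}\Big)M(\sigma,n,n)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Sort $F$ by time and halve it recursively. Stop at the first depth where all parts have at most $nd$ edges. The parts form a binary tree with at most $1+2f/(nd)$ leaves.

Assign each entry $A_{s,u}$ to the first edge of $F$ with time at least $A_{s,u}$. Drop the entry if there is no such edge. For a node $N$, let $U(s,N)$ be the set of $u$ for which $A_{s,u}$ is assigned to an edge of $N$. Let $C_N(s,v)$ be the earliest time of an edge $(u,v)\in N$ that is usable for $s$ and has $u\in U(s,N)$. We want $C_N(s,v)$ at the root.

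Let $N$ have the earlier child $L$ and the later child $R$. Let $Y(s,v)$ be the earliest time of an edge $(u,v)\in R$ with $u\in U(s,L)$. Every such edge is usable for $s$. Hence
\[
C_N(s,v)=\begin{cases}C_L(s,v)&\text{if }C_L(s,v)<\infty,\\ \min\{Y(s,v),C_R(s,v)\}&\text{otherwise.}\end{cases}
\]
So each of the $\sigma n$ requests $(s,v)$ follows a single path down the tree. We advance all of them one depth at a time.

Call $s$ \emph{light} at $N$ if $|U(s,N)|\le d$, and \emph{heavy} otherwise. For light $s$, compute $C_N(s,v)$ directly by one binary search among the edges from $u$ to $v$ for each $u\in U(s,N)$. This finishes the request in $\tO(d)$ time.

The heavy rows of a node are handled together, keeping only the entries assigned to that node or its relevant child.
\begin{itemize}
\item At a leaf, use Lemma~\ref{lem:balance}(i). Here $p\le2n$.
\item At an inner node, decide whether $C_L(s,v)<\infty$ by Lemma~\ref{lem:balance}(ii). For this it suffices to keep the \emph{last} edge of $L$ for each pair $(u,v)$.
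\item At an inner node, compute $Y(s,v)$ by Lemma~\ref{lem:balance}(iii), with entry $0$ for each $u\in U(s,L)$. For this it suffices to keep the \emph{first} edge of $R$ for each pair.
\end{itemize}

Consider a depth with $g$ nodes. Each call at an inner node has at most $\min\{n^2,f/g\}$ edges. Every entry and every request belongs to at most one node. So the work other than multiplication is $\tO(f+\sigma nd)$.

Each row is heavy at no more than $\min\{g,n/d\}$ of the $g$ nodes. Cut the heavy rows of each node into groups of at most $\lceil\sigma\min\{1,n/(dg)\}\rceil$ rows, and multiply group by group. There are at most $2g$ groups in total, which gives the first bound. The second follows from $M(\sigma,n+f/(gd),n)=O\big((1+f/(gnd))M(\sigma,n,n)\big)$.
\end{proof}

\section{Main algorithm and analysis}\label{sec:main}

\subsection{Main algorithm}

Fix an integer $w$ with $1\le w\le n$, and let $J\ge0$ be least with $w2^J\ge n$. We initialize $D$, call $\textsc{Solve}(1,1+w2^J)$, and return $D$.

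\begin{algorithm}
\caption{Recursion on levels}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Solve}{$\ell,r$}
\If{$r-\ell=w$}
\State make all edges $r$-safe by Lemma~\ref{lem:sweep}
\Else
\State $\mu\gets(\ell+r)/2$
\State \Call{Solve}{$\ell,\mu$}
\State make the edges with level in $[\ell,\mu)$ $r$-safe by Lemma~\ref{lem:batch}\label{line:batch}
\State \Call{Solve}{$\mu,r$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

We condition on the success of all $O(n)$ applications of Lemma~\ref{lem:batch}.

\begin{lemma}\label{lem:correct}
Suppose that, when $\textsc{Solve}(\ell,r)$ is called, all edges are $\ell$-safe and all edges of level less than $\ell$ are $r$-safe. Then all edges are $r$-safe when it returns. Consequently the algorithm outputs $D=OPT$.
\end{lemma}
\begin{proof}
We use induction on $r-\ell$. The base case is Lemma~\ref{lem:sweep}. Otherwise the hypothesis holds for the first recursive call, since $r$-safe edges are $\mu$-safe. After that call all edges are $\mu$-safe, so Lemma~\ref{lem:batch} applies. After Line~\ref{line:batch} all edges of level less than $\mu$ are $r$-safe. Thus the hypothesis holds for the second call.

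At the start every edge is $1$-blocked and no edge has level less than $1$. At the end all edges are $(n+1)$-safe, so $D=OPT$ by Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:reduction}
Algorithm~\ref{alg:main} runs in time
\[
\tO\Big(mw+\frac{n^3}w+\max_{w\le\sigma\le n}\ \frac n\sigma\,P\big(\sigma,\lceil m\sigma/n\rceil\big)\Big).
\]
\end{lemma}
\begin{proof}
There are $O(n/w)$ calls, and the ranges of levels at any one depth are disjoint. So all work outside the two-hop products takes $\tO(mw+n^3/w)$ time.

Consider the $O(n/\sigma)$ calls with $r-\ell=2\sigma$. Their products have $\tO(\sigma)$ rows, and different calls use disjoint sets of edges. Cut the rows into groups of at most $\sigma$ and the edges into groups of at most $\lceil m\sigma/n\rceil$. Results for different groups of edges are combined by entrywise minima. This gives $\tO(n/\sigma)$ products of the stated size at each of $O(\log n)$ depths.
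\end{proof}

Write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:exponent}
Let $m=O(n^{2+y})$ with $y\le 1$, and let $0\le z\le1$ satisfy $y+z\ge0$ and $y+2z\le1$. Define
\[
E(\gamma)=\gamma+\omega\big(1-(\gamma-z)_+,\ 1+z-(\gamma-y)_+,\ 1\big).
\]
If $E(\gamma)\le3-z$ for all $0\le\gamma\le y+z$, then APNP can be solved in $\tO(n^{3-z})$ time.
\end{lemma}
\begin{proof}
Take $w=\lceil n^{1-y-z}\rceil$ and $d=\lceil n^{1-z}\rceil$. Then $mw+n^3/w=O(n^{3-z})$. Fix $\sigma\in[w,n]$ and apply Lemma~\ref{lem:product} with $f=\Theta(\sigma n^{1+y})$. After multiplication by $n/\sigma$, its first two terms contribute $O(n^{2+y}+n^2d)=O(n^{3-z})$.

In the third term we have $g=O(1+\sigma n^{y+z-1})=O(\sigma n^{y+z-1})$, because $\sigma\ge w$. So $(n/\sigma)g=\Theta(n^\gamma)$ for some $\gamma\in[0,y+z]$. The first dimension of the multiplication is $O(\min\{n,n^{1+z-\gamma}\})$. Since $f/g=\Theta(n^{2+y-\gamma})$, the second is $O(n^{1+z-(\gamma-y)_+})$. Thus the third term contributes $\tO(n^{E(\gamma)})$.
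\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $z=3-\tau(y)$. In each range, $0\le z\le1$, $y+z\ge0$ and $y+2z\le1$. It remains to bound $E$.

\emph{Case $y\le0$.} Here $z=3/8-y/2$ and $\gamma\le z$. Splitting the middle dimension gives
\[
E(\gamma)=\gamma+\omega(1,1+y+z-\gamma,1)\le y+z+9/4=3-z.
\]

For $y\ge0$, the function $E$ increases on $[0,\min\{y,z\}]$. It is convex between $y$ and $z$, and on $[\max\{y,z\},y+z]$. So it suffices to check $\gamma\in\{y,z,y+z\}$.

\emph{Case $0\le y\le4/15$.} Here $z=\frac{1-y}2-\frac1{8(1+y)}$. The difference $z-y$ decreases with $y$ and equals $\frac1{10}-\frac{15}{152}>0$ at $y=4/15$. So $y\le z$, and Lemma~\ref{lem:mm} gives
\begin{align*}
E(z)&=z+\omega(1,1+y,1)\le2+y+z+\tfrac1{4(1+y)}=3-z,\\
E(y)&=y+\omega(1,1+z,1)\le2+y+z+\tfrac1{4(1+z)}\le3-z,\\
E(y+z)&=y+z+\omega(1-y,1,1)\le2+z+\tfrac1{4(1-y)}\le3-z.
\end{align*}
The last step uses $\frac1{4(1-y)}-\frac1{4(1+y)}=\frac y{2(1-y^2)}\le y$.

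\emph{Case $4/15<y\le1$.} The point $(y,z)$ lies on the polygonal line through $(\frac4{15},\frac4{15})$, $(\frac23,\frac16)$ and $(1,0)$. On this line $z\le y$, so
\begin{align*}
E(z)&=z+\omega(1,1+z,1),\\
E(y)&=y+\omega(1+z-y,1+z,1),\\
E(y+z)&=y+z+\omega(1-y,1,1).
\end{align*}
These are convex functions of $(y,z)$, so it suffices to check the three corners. Lemma~\ref{lem:mm} gives the following upper bounds.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccc|c}
$(y,z)$ & $E(z)$ & $E(y)$ & $E(y+z)$ & $3-z$\\ \hline
$(\frac4{15},\frac4{15})$ & $\frac{38}{15}+\frac{15}{76}$ & $\frac{38}{15}+\frac{15}{76}$ & $\frac{34}{15}+\frac{15}{44}$ & $\frac{41}{15}$\\
$(\frac23,\frac16)$ & $\frac73+\frac3{14}$ & $\frac{17}6$ & $\frac{17}6$ & $\frac{17}6$\\
$(1,0)$ & $\frac94$ & $3$ & $3$ & $3$
\end{tabular}
\end{center}
The middle row uses $\omega(\frac76,1,\frac12)=\frac{13}6$, which holds because $\frac12\le\frac7{13}$. In each row, all three bounds are at most $3-z$.
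\end{proof}

One might hope for $\tO(m+n^{21/8})$ time on all multigraphs. This would require faster rectangular products. A three-layer multigraph with $O(kn^2)$ edges encodes $k$ independent $(\min,\le)$-products of shape $(n/k)\times n\times n$: give each product its own $n/k$ sources and its own range of times. For $k=n^y\ge\sqrt n$, balancing computes these products in $\tO(kn^2\sqrt{n/k})=\tO(n^{(5+y)/2})$ time. So in its last range, Theorem~\ref{thm:multi} matches the balancing bound for this special case. This is not a lower bound, and the techniques of Alman and Vassilevska Williams~\cite{avw} may help for very thin products.

\section{Reduction to the $(\min,\le)$-product}\label{sec:equiv}

Near the root of the recursion we will use the assumed algorithm for square products. The next lemma packs a thin, sparse product into a smaller square one.

\begin{lemma}\label{lem:pack}
Suppose that the $(\min,\le)$-product of $N\times N$ matrices takes $O(N^c)$ time, where $c\ge2$. Let $\sigma\le n$. With high probability, a two-hop product with $\sigma$ rows and $O(n\sigma)$ edges, no two of them parallel, can be computed in $\tO((n^2\sigma)^{c/3})$ time.
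\end{lemma}
\begin{proof}
Let $N=\lceil(n^2\sigma)^{1/3}\rceil\le n$. Cut $V$ into $\lceil n/N\rceil$ blocks, and number the vertices of each block by distinct elements of $\mathbb Z_N$. Each ordered pair of blocks gives a subproblem, with tails in the first block and heads in the second. It suffices to solve all subproblems and take minima.

Number the subproblems $i=1,2,\dots$, and choose independent uniform shifts $\alpha_i,\beta_i\in\mathbb Z_N$. Place each edge $e=(u,v)$ of subproblem $i$ in the cell $(u+\alpha_i,v+\beta_i)$ of an $N\times N$ array, with value $t(e)+i(m+1)$. For each row $s$ create a row $(s,i)$, with entry $A_{s,u}+i(m+1)$ in column $u+\alpha_i$ for each tail $u$ of subproblem $i$. All other entries are $\infty$. There are $\sigma\lceil n/N\rceil^2\le4N$ new rows.

The load of a cell is a sum of independent indicator variables with mean $O(n\sigma/N^2)=O(1)$. With high probability all loads are $O(\log n)$. So the array splits into $O(\log n)$ matrices, padded with $\infty$. Compute the $(\min,\le)$-products of the new rows with each of them, and take entrywise minima.

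For row $(s,i)$, the edges of earlier subproblems are unusable, and those of later subproblems have values at least $(i+1)(m+1)$. So a result below $(i+1)(m+1)$ in column $v+\beta_i$ is the shifted answer for $(s,v)$ in subproblem $i$. Any other result means that this answer is $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
After Lemma~\ref{lem:ties}, the graph has $O(n^2)$ edges and at most two for each ordered pair. Apply Lemma~\ref{lem:reduction} with $w=\lceil\sqrt n\rceil$. The work outside the products is $\tO(n^{5/2})$, and $5/2\le21/8-2\eps/3$. It remains to bound $n^xP(\sigma,O(n\sigma))$ for $\sigma=n^{1-x}$ and $0\le x\le1/2$.

Suppose that $x\le2\eps$. Split the edges of each product into two sets without parallel edges, and use Lemma~\ref{lem:pack} with $c=21/8-\eps\ge5/2$. The resulting exponent is
\[
x+c\Big(1-\frac x3\Big)\le c+\frac x6\le\frac{21}8-\frac{2\eps}3.
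\]

Suppose that $x\ge2\eps$. Use~\eqref{eq:simple} with $d=\lceil n^{1-z}\rceil$, where $z=3/8+2\eps/3$. The exponent is at most the largest of
\[
3-z,\qquad x+\omega(1-x,1,1),\qquad z+\omega(1-x,1,1).
\]
The first equals $21/8-2\eps/3$. By Lemma~\ref{lem:mm}, the second is at most $2+\frac1{4(1-x)}\le5/2$. For the third, $2\eps\le1/4$ gives
\[
\omega(1-x,1,1)\le2-2\eps+\frac1{4(1-2\eps)}\le\frac94-\frac{4\eps}3.
\]
So the third is also at most $21/8-2\eps/3$.

For the converse, take three layers of $n$ vertices. Weight the edges between the first two layers by $A$, and those between the last two by $B$. The APNP values from the first layer to the third form the $(\min,\le)$-product of $A$ and $B$.
\end{proof}

\appendix

\section{Handling equal weights}\label{app:ties}

The following is a variant of the tie-breaking lemma of~\cite{djw}. It uses only copies of the original edges, which is needed in Section~\ref{sec:equiv}.

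\begin{lemma}\label{lem:ties}
Given a weighted directed multigraph $G$, one can build in $\tO(m+n)$ time a loopless multigraph $H$ on the same vertices, with distinct times $1,2,\dots$, that consists of at most two copies of each edge of $G$. For $s\ne v$, the vertex $v$ is reachable from $s$ by a non-decreasing path in $H$ if and only if it is in $G$. The optimal value in $G$ is then the original weight of the last edge of an optimal path in $H$.
\end{lemma}
\begin{proof}
Delete all loops. For each weight, consider the subgraph formed by the edges of that weight, and take its strongly connected components in topological order. In each component choose a root, a spanning tree directed towards the root, and a spanning tree directed away from it. For each component in turn, list
\begin{enumerate}
\item the edges of the first tree, deepest first;
\item the edges of the second tree, shallowest first;
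\item the edges of this weight that leave the component.
\end{enumerate}
Each edge is listed at most twice. Concatenate the lists by increasing weight, and let the position in the list be the time in $H$.

Every non-decreasing path in $H$ is non-decreasing in $G$. Conversely, split a non-decreasing path in $G$ into runs of equal weight. A run visits the components for its weight in topological order. Replace its part inside each component by the tree path to the root, followed by the tree path from the root to the end of that part. The new run has the same endpoints and increasing times. Doing this for all runs gives a non-decreasing path in $H$ whose last edge has no larger original weight.
\end{proof}

\end{document}
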